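\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[margin=28mm]{geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks[3]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathbb I}
\newcommand{\Y}{\mathcal Y}
\newcommand{\G}{\mathcal G}
\newcommand{\sP}{\mathsf P}
\newcommand{\sa}{\mathsf a}
\newcommand{\sh}{\mathsf h}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

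\title{Finite Towers for Small-Noise Nonlinear Filtering:\\
Expansions of Every Order, Uniformly in Time and Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the nonlinear filter of a $d$-dimensional diffusion with local interactions, when the system noise and the observation noise have size $\e$. We assume that a crude observer follows each coordinate of the state within $O(\e)$ and that the linearization along this observer is detectable. Our main result is that, for every $n$, an explicit triangular system of stochastic differential equations with $d\cdot\operatorname{polylog}(1/\e)$ variables gives the local marginals of the optimal filter with total variation error $O(\e^{n+1})$, and each coordinate of the conditional mean with error $O(\e^{n+2})$. The constants depend neither on time nor on $d$. No mixing, weak coupling, weak nonlinearity or log-concavity is assumed. With $O(d^{n+2})$ variables, the entire conditional distribution is approximated with relative entropy $O(d\e^{2n+2})$, again uniformly in time. The proof expands the gradient of the conditional log-density along the true state. We verify the assumptions for the Lorenz--63 system with only its first, or only its second, component observed, and for arbitrarily large lattices of such systems with any strength of diffusive coupling.
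\end{abstract}

\section{Introduction}\label{sec:intro}

Nonlinear filtering asks for the conditional law of a hidden diffusion given a noisy record of it. We consider
\begin{align}
  dX_t&=a(X_t)\,dt+\e\,dV_t,\label{eq:X}\\
  dY_t&=h(X_t)\,dt+\e\,dW_t,\label{eq:Y}
\end{align}
where $X_t\in\R^d$, the Brownian motions $V$ and $W$ are independent, and $\e$ is small. For affine coefficients and a Gaussian initial law, the answer is the filter of \citet{kalman1961}. In general no finite-dimensional recursion is exact \citep{hms1983}, and standard particle filters can require a sample size exponential in the dimension \citep{snyder2008}. Applications such as data assimilation therefore call for an approximation that meets three demands together. It should be close to the optimal filter, it should remain so for all time even if the dynamics are chaotic, and its cost per coordinate should not grow with $d$.

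Small-noise expansions address the first demand. \citet{picard1986} constructed high-order filters for a scalar state with an injective observation function and small observation noise, and \citet{picard1991} analyzed the extended Kalman filter in several dimensions. For small system noise, \citet{kurisaki-ks,kurisaki-rec} obtained expansions of every order in any dimension and showed that the coefficients solve a finite system. \citet{kurisaki-tower}, which is our starting point, organized this system as a triangular tower of cumulant coefficients. These expansions are taken around the noiseless trajectory. Their remainders are bounded in probability for a fixed horizon and a fixed dimension, and the expansion of the conditional density is left open. The restriction on the horizon is visible in practice. \citet{kt2026} found that the expansion diverges over long times for the Lorenz--63 system. They introduced a recentering procedure, left its justification open, and reported that it is still unstable when one component is observed. Polynomial corrections to the extended Kalman filter were also proposed and tested numerically by \citet{brs2026}, for the deterministic Mortensen observer.

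Results on the other two demands are of a different kind. Time-uniform bounds on the distance to the \emph{true state} are known for partially observed chaotic systems \citep{lss2014,ss2015}, and, with dimension-independent constants, for a localized ensemble filter under full observation \citep{dwt2020}. Such bounds do not identify the conditional distribution. \citet{paulin2019} proved Gaussian approximations of that distribution for deterministic chaotic dynamics on an observation window of fixed length. \citet{rvh2015} proved bounds relative to the optimal filter that are uniform in time and dimension, for a block particle filter. They assume a strong mixing condition, which excludes small noise. \citet{csw2026} obtained time-uniform bounds for localized ensemble Kalman filters in weakly coupled linear Gaussian models.

In this work we meet all three demands, to every order in $\e$. We expand around a path $m_t$ produced by any crude observer, for example by nudging. The first layer of our tower is the Kalman--Bucy filter linearized along $m$. The higher layers are polynomial corrections to the conditional log-density. They solve linear equations and never act back on $m$ or on the lower layers. We prove that every layer is stable, and that the tower gives an Edgeworth expansion of the conditional marginals in weighted total variation, uniformly in time and dimension. The marginal near a given site can be computed by a tower that runs only on a ball of radius $O(\log(1/\e))$. To our knowledge, a time-uniform expansion of every order for partially observed chaotic diffusions is new even in fixed dimension.

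The main difficulty is that nothing is assumed about the exact filter. Its log-density need not be concave, and we have no prior information on its stability or on the decay of its correlations. We avoid these questions by studying the score, that is, the gradient of the negative conditional log-density, evaluated at the true state. Conditionally on the final state and on all observations, the error in the score solves a linear equation. Its leading part involves only the \emph{approximate} filter and decays exponentially in time and space. The other part is the error itself, multiplied by $\e$ and by a local factor with bounded moments. An iteration then gains one power of $\e$ at each step.

Several ingredients are borrowed. The triangular structure follows \citet{kurisaki-tower}, and linearization along an external observer is the exogenous Kalman filter of \citet{jf2017}. The use of time reversal and of the logarithmic derivative of the conditional density in small-noise filtering goes back to \citet{picard1986,picard1991}. The link between time reversal and integration by parts is due to \citet{follmer1986} and \citet{mns1989}. We obtain spatial decay by the method of \citet{ct1973}, and we run one filter per site as in \citet{hunt2007}. To pass from the score to marginals, we combine the idea of \citet{clt2024}, who bound marginal Wasserstein distances by coordinatewise score errors, with the iteration of Stein's equation used by \citet{barbour1986} and \citet{weng2010}.

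Section~\ref{sec:overview} summarizes the results, and Section~\ref{sec:setup} gives the assumptions and the tower. Section~\ref{sec:bounds} bounds its coefficients. Section~\ref{sec:ibp} derives the identities for the exact filter, Section~\ref{sec:score} expands the score, and Section~\ref{sec:law} expands the conditional distribution. Section~\ref{sec:lorenz} treats the Lorenz systems.

\section{Overview of the main results}\label{sec:overview}

Suppose that the coordinates of $X$ lie on a $D$-dimensional lattice and that $a$ and $h$ have finite range. Let $m$ be a process computed from the observations, with $X_{t,i}-m_{t,i}=O(\e)$ for each $i$, along which the Kalman--Bucy covariance of the linearized model is $O(\e^2)$. Write $\Y_t$ for the information available at time $t$.

\begin{theorem}\label{thm:overview}
Under assumptions {\rm[A1]--[A4]} of Section~\ref{sec:setup}, let $n\geq0$ and $p\geq1$. There is an explicit recursive system, driven by $Y$ and $m$, with at most
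\[
  C\,d\,\bigl(1+\log(1/\e)\bigr)^{D(n+2)}
\]
scalar variables, whose outputs $\hat X_{t,i}$ and $\hat\pi_{t,i}$ satisfy
\begin{align*}
  \sup_{t\geq t_\e}\max_i\bigl\|\E[X_{t,i}\mid\Y_t]-\hat X_{t,i}\bigr\|_{L^p}&\leq C\e^{n+2},\\
  \sup_{t\geq t_\e}\max_i\bigl\|\,\|\operatorname{Law}(X_{t,i}\mid\Y_t)-\hat\pi_{t,i}\|_{\rm TV}\bigr\|_{L^p}&\leq C\e^{n+1}.
\end{align*}
Here $t_\e=0$ if $X_0\sim N(m_0,\e^2I)$ given $\Y_0$, and $t_\e=1+C\log(1/\e)$ otherwise. The constant $C$ does not depend on $d$ or $\e$.
\end{theorem}

The precise statement, which includes joint marginals, is Corollary~\ref{cor:local}. Theorem~\ref{thm:entropy} treats the whole $d$-dimensional distribution, and Theorem~\ref{thm:lorenz} verifies the assumptions for Lorenz systems.

As an illustration, let $d=1$ and $h(x)=\alpha x$. The first layer consists of a mean $\bar x_t$ and a scaled variance $P_t$:
\begin{align*}
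  d\bar x_t&=\{a(m_t)+a'(m_t)(\bar x_t-m_t)\}dt+\e\alpha P_t\,d\nu_t,\qquad
  d\nu_t=\e^{-1}(dY_t-\alpha\bar x_t\,dt),\\
  \dot P_t&=2a'(m_t)P_t+1-\alpha^2P_t^2 .
\end{align*}
In the variable $z=(x-\bar x_t)/\e$, the next layer adds $\e(u_1z+u_2z^2/2+u_3z^3/6)$ to the negative log-density $z^2/(2P_t)$. Put $\xi=(\bar x-m)/\e$ and $N=a'(m)+1/P$. The coefficients are computed in the order
\begin{align*}
  du_3&=\{-3Nu_3-3a''(m)/P\}dt,\\
  du_2&=\{-2Nu_2-2a''(m)\xi/P\}dt+\alpha Pu_3\,d\nu,\\
  du_1&=\bigl\{-Nu_1+\tfrac12(1+\alpha^2P^2)u_3+a''(m)\bigl(1-\xi^2/(2P)\bigr)\bigr\}dt+\alpha Pu_2\,d\nu .
\end{align*}
Then $\E[X_t\mid\Y_t]=\bar x_t-\e^2(Pu_1+P^2u_3/2)+O(\e^3)$ uniformly for $t\geq t_\e$. In the variables $-Pu_1-P^2u_3/2$, $-P^2u_2$ and $-P^3u_3$, these equations take the form of the degree-two cumulant equations of \citet[Section~2]{kurisaki-tower}, with $m_t$ in place of the noiseless trajectory.

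Our results are asymptotic in $\e$ for each fixed $n$, and we do not claim convergence as $n\to\infty$. The noise is additive and nondegenerate, whereas the fixed-horizon theory of \citet{kurisaki-tower} also allows state-dependent and degenerate noise.

\section{Problem setup and preliminary results}\label{sec:setup}

\subsection{Setup}
Let $\I$ be a set of $d$ indices with a pseudometric $\dist$, so that several coordinates may share a site. Let $0<\e\leq1$, and let $a,h:\R^\I\to\R^\I$ be smooth. We take $h_i=0$ where nothing is observed. On a filtered probability space $(\Omega,\mathcal F,\{\mathcal F_t\},\mathbb P)$, let $(V,W)$ be a $2d$-dimensional Brownian motion, and let $(X,Y)$ be a nonexplosive solution of \eqref{eq:X}--\eqref{eq:Y} with $Y_0=0$. Fix a $\sigma$-field $\Y_0\subset\mathcal F_0$ and put
\[
  \Y_t=\Y_0\vee\sigma(Y_s;s\leq t),\qquad \G_t=\Y_t\vee\sigma(X_t),
\]
both completed by the null sets. Time ranges over $[0,T)$, where $T=\infty$ is the main case. We write $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_p$ for the Euclidean, operator and $L^p(\mathbb P)$ norms. The Jacobian of a vector field $v$ is $\partial v$, and $\partial^k$ denotes the tensor of $k$-th derivatives.

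Let $m$ be a continuous $\{\Y_t\}$-adapted process in $\R^\I$, and set $w_t=(X_t-m_t)/\e$. We assume that there are constants $D,\kappa,\kappa_1,\kappa_2,\ldots$ with the following properties.
\begin{enumerate}[label={[A\arabic*]},leftmargin=*]
\item \emph{Locality.} Every ball of radius $r$ in $\I$ has at most $\kappa(1+r)^D$ points. The functions $a_i$ and $h_i$ depend only on the $x_j$ with $\dist(i,j)\leq1$.
\item \emph{Smoothness.} Almost surely, for all $k\geq1$ and all $t,i,x$,
\[
  |\partial^ka_i(m_t+x)|+|\partial^kh_i(m_t+x)|\leq\kappa_k(1+|x|)^{\kappa_k}.
\]
\item \emph{Tracking.} $\|w_{t,i}\|_k\leq\kappa_k$ for all $k\geq1$ and all $t,i$.
\item \emph{Detectability.} Almost surely, for all $t$ and all $y\in C^1([0,t];\R^\I)$,
\[
  |y_t|^2\leq\kappa\Bigl\{|y_0|^2+\int_0^t\bigl(|\dot y_s-\partial a(m_s)y_s|^2+|\partial h(m_s)y_s|^2\bigr)ds\Bigr\}.
\]
\end{enumerate}
By [A1], the bound in [A2] holds with $x$ restricted to the neighbors of $i$. It covers coefficients with bounded derivatives, and also polynomial coefficients if $m$ has bounded coordinates. By \eqref{eq:square} below, [A4] says exactly that the scaled Kalman--Bucy covariance along $m$, started from $I$, stays below $\kappa I$. A model of fixed dimension without spatial structure corresponds to $\dist\equiv0$.

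We set $\tau=0$ if the law of $X_0$ given $\Y_0$ is $N(m_0,\e^2I)$, and $\tau=1$ otherwise.

A constant is \emph{structural} if it depends only on $D,\kappa,(\kappa_k)$ and on the orders, ranks and exponents in the statement at hand. In particular, it does not depend on $d$, $T$, $\e$ or the set $B$ introduced below. The letters $C$ and $c$ denote positive structural constants that may change from line to line.

\subsection{The tower}\label{sec:tower}
Fix a nonempty set $B\subset\I$, on which the tower runs. The choice $B=\I$ means no localization. We write $x_B$ for the restriction of $x$ to $B$, and we extend objects indexed by $B$ by zero. Let $\partial B=\{i\in B:\dist(i,B^c)\leq1\}$, where $\dist(i,\emptyset)=\infty$, and let $\Pi$ be the coordinate projection onto $\partial B$. Let $A_t$ and $H_t$ be the $B\times B$ blocks of $\partial a(m_t)$ and $\partial h(m_t)$.

Layer zero consists of a matrix $\Lambda_t$ and a vector $\bar x_t\in\R^B$:
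\begin{align}
  \dot\Lambda&=-\Lambda^2-\Lambda A-A^\top\Lambda+H^\top H+\Pi,&\Lambda_0&=I,\label{eq:riccati}\\
  d\bar x&=\{a_B(m)+\e(A-P\Pi)\xi\}dt+\e K\,d\nu,&\bar x_0&=m_{0,B}.\label{eq:mean}
\end{align}
Here and below we often omit the time index, and
\begin{gather*}
  P=\Lambda^{-1},\qquad K=PH^\top,\qquad N=A+\Lambda,\qquad \xi=(\bar x-m_B)/\e,\\
  d\nu=\e^{-1}\{dY_B-h_B(m)dt\}-H\xi\,dt .
\end{gather*}
This is the Kalman--Bucy filter along $m$, with an artificial observation $x_i=m_{t,i}$ for $i\in\partial B$. The artificial observation preserves detectability when the model is cut off at $\partial B$.

For $j\geq1$, define $\R^B$-valued polynomials of $z\in\R^B$ by
\[
  \sa_t^{[j]}(z)=\frac{\partial^{j+1}a_B(m_t)[(\xi_t+z)^{\otimes(j+1)}]}{(j+1)!},\qquad
  \sh_t^{[j]}(z)=\frac{\partial^{j+1}h_B(m_t)[(\xi_t+z)^{\otimes(j+1)}]}{(j+1)!}.
\]
Layer $j$ is a scalar polynomial $U_t^{[j]}(z)$ of degree at most $j+2$ without constant term. It starts from $U_0^{[j]}=0$ and solves
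\begin{align}
  dU^{[j]}\equiv\bigl\{\mathcal LU^{[j]}+F^{[j]}\bigr\}dt+\bigl(K^\top\nabla U^{[j]}-\sh^{[j]}\bigr)\cdot d\nu,\label{eq:tower}
\end{align}
where $\equiv$ means equality up to terms independent of $z$, and
\begin{align*}
  \mathcal L&=\tfrac12\tr\bigl((I+KK^\top)\nabla^2\bigr)-(Nz)\cdot\nabla,\\
  F^{[j]}&=\dv(\sa^{[j]}-K\sh^{[j]})-\Lambda z\cdot(\sa^{[j]}-K\sh^{[j]})+\sum_{k=1}^{j-1}Q^{[k,j-k]},\\
  Q^{[k,l]}&=\tfrac12\sh^{[k]}\cdot\sh^{[l]}-\bigl(\sa^{[k]}+\tfrac12\nabla U^{[k]}\bigr)\cdot\nabla U^{[l]}.
\end{align*}
The polynomial $F^{[j]}$ has degree at most $j+2$ and involves only lower layers.

For a polynomial $F$, write $F_r=\partial^rF(0)$. For a matrix $J$, let $J^{(r)}$ act on tensors of rank $r$ as the sum of the actions of $J$ on each index. Then \eqref{eq:tower} reads
\begin{align}
  dU_r^{[j]}=\bigl\{-(N^\top)^{(r)}U_r^{[j]}+\tfrac12U_{r+2}^{[j]}[I+KK^\top]+F_r^{[j]}\bigr\}dt
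  +U_{r+1}^{[j]}[K\,d\nu]-\sh_r^{[j]}\cdot d\nu,\label{eq:rank}
\end{align}
where brackets denote contraction. These linear equations are solved in the order $r=j+2,\ldots,1$ by variation of constants. Lemma~\ref{lem:riccati} shows that $\Lambda$ and $P$ exist for all time. Hence the whole tower does, and it is $\{\Y_t\}$-adapted. Layers $0,\ldots,n$ contain
\begin{align}
  \sum_{j=0}^n\Bigl\{\binom{|B|+j+2}{j+2}-1\Bigr\}\leq C|B|^{n+2}\label{eq:count}
\end{align}
scalar variables.

For a fixed order $n\geq0$, we put
\[
  \Phi_t=\sum_{j=1}^n\e^jU_t^{[j]},\qquad U_t(z)=\tfrac12z\cdot\Lambda_tz+\Phi_t(z),\qquad Z_t=\frac{X_{t,B}-\bar x_t}{\e}.
\]
Thus $w_B=\xi+Z$, and $U_t$ is our candidate for the negative log-density of $Z_t$ given $\Y_t$.

\subsection{Local arrays}
\begin{definition}
A random array $M_{t,I}$, indexed by $I\in\I^r$ with $r\geq1$, is \emph{local} if for every $p\geq1$ there are structural $C,c$ such that
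\[
  \|M_{t,I}\|_p\leq Ce^{-c\diam I}\qquad\text{for all }t,I.
\]
For a vector this means that the coordinates have bounded moments. For $k\geq0$, put
\[
  \delta_k^c(t,i)=\e^k+e^{-c\dist(i,B^c)}+\tau e^{-ct}.
\]
We write $v=O(\delta_k)$ if for every $p\geq1$ there are structural $C,c$ with $\|v_{t,i}\|_p\leq C\delta_k^c(t,i)$ for all $t\geq\tau$ and all $i$. A random matrix $\Psi(t,s)$, $s\leq t$, is a \emph{decaying kernel} if almost surely
\[
  |\Psi(t,s)_{ij}|\leq Ce^{-c(t-s)-c\dist(i,j)}\qquad\text{for all }s,t,i,j.
\]
\end{definition}

\begin{lemma}\label{lem:rules}
\begin{enumerate}[label={\rm(\arabic*)},leftmargin=*]
\item The product of two local arrays that share an index is local. Locality is preserved by identifying two indices, and by summing over an index when at least one other index remains.
\item If $M$ is a local matrix and $v=O(\delta_k)$, then $Mv=O(\delta_k)$ and $\e v=O(\delta_{k+1})$. If $v$ is local, then $\e^kv=O(\delta_k)$. If $v$ is local and vanishes where $\dist(i,B^c)>2$, then $v=O(\delta_k)$ for every $k$.
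\item Let $\Psi$ be a decaying kernel. If $M$ is local of rank $r$, then so are $\Psi(t,0)^{\otimes r}M_0$ and $\int_0^t\Psi(t,s)^{\otimes r}M_s\,ds$. If $v=O(\delta_k)$, then $\int_\tau^t\Psi(t,s)\E[v_s\mid\G_t]\,ds=O(\delta_k)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By [A1], $\sum_je^{-c\dist(i,j)}\leq C$ for every $c>0$. We combine this with the inequalities of H\"older and Minkowski, decreasing $c$ when necessary. Part (1) follows from
\[
  \diam(I,j,J)\leq\diam(I,j)+\diam(j,J),\qquad 2\diam(I,j)\geq\diam I+\dist(i_1,j).
\]
Part (2) follows from $\delta_k^c(t,j)\leq e^{c\dist(i,j)}\delta_k^c(t,i)$. For (3), use in addition $\delta_k^c(s,i)\leq e^{c(t-s)}\delta_k^c(t,i)$ and $\diam I\leq\diam J+2\sum_{l}\dist(i_l,j_l)$ for $I,J\in\I^r$.
\end{proof}

We call a scalar polynomial $F$ local if the arrays $F_r$, $r\geq1$, are local. We call a vector-valued polynomial $v$ local if the arrays $v_r$, $r\geq0$, are local, with the component counted as an index. By Lemma~\ref{lem:rules}(1), gradients, divergences, inner products and multiplication by local matrices preserve these properties. The value of a local vector-valued polynomial, or of any of its derivatives, at a local vector is a local array.

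\section{Uniform bounds for the coefficients}\label{sec:bounds}

\subsection{The Riccati equation}
For a base point $j$ and $0\leq\theta\leq1$, define the conjugated matrix
\[
  (M^\theta)_{il}=e^{\theta\dist(i,j)}M_{il}\,e^{-\theta\dist(l,j)}.
\]
Then $|M_{ij}|\leq e^{-\theta\dist(i,j)}\|M^\theta\|$. If $M$ has bounded entries that vanish for $\dist(i,l)>2$, then Schur's test and [A1] give
\begin{align}
  \|M\|\leq C,\qquad\|M^\theta-M\|\leq C\theta.\label{eq:schur}
\end{align}

\begin{lemma}\label{lem:ct}
Let $\Psi$ be the propagator of $\dot y=J_ty$. Suppose that $\|\Psi(t,s)\|\leq Ce^{-c(t-s)}$, and that $\|J_t^\theta-J_t\|\leq C\theta$ for all $t$, all base points and all $\theta\leq c$. Then $\Psi$ is a decaying kernel.
\end{lemma}
\begin{proof}
The matrix $\Psi^\theta$ is the propagator of $J^\theta$. Variation of constants and Gronwall's inequality give $\|\Psi^\theta(t,s)\|\leq Ce^{-(c-C^2\theta)(t-s)}$. Choose $\theta$ small.
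\end{proof}

\begin{lemma}\label{lem:riccati}
Almost surely, \eqref{eq:riccati} has a solution on $[0,T)$, and
\[
  cI\leq\Lambda_t\leq CI,\qquad|\Lambda_{t,ij}|+|P_{t,ij}|\leq Ce^{-c\dist(i,j)}.
\]
The propagator $\Psi$ of $\dot y=-N^\top y$ is a decaying kernel.
\end{lemma}
\begin{proof}
Put $Q=H^\top H+\Pi$. The bounds \eqref{eq:schur} apply to $A$, $A^\top$ and $Q$. On the interval of existence, every $C^1$ path $y$ in $\R^B$ satisfies
\begin{align}
  \frac d{dt}(y\cdot\Lambda y)=|\dot y-Ay|^2+y\cdot Qy-|\dot y-Ny|^2.\label{eq:square}
\end{align}
Take the solution of $\dot y=Ny$ with $y_t=z$, and apply [A4] to its extension by zero. The components of $\partial a(m)y$ and $\partial h(m)y$ outside $B$ depend only on $\Pi y$, so their contribution to the integrand is at most $C|\Pi y|^2$. Hence
\[
  |z|^2\leq C\Bigl\{|y_0|^2+\int_0^t\bigl(|\dot y-Ay|^2+y\cdot Qy\bigr)ds\Bigr\}=Cz\cdot\Lambda_tz .
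\]
The largest eigenvalue $\lambda$ of $\Lambda$ satisfies $\dot\lambda\leq-\lambda^2+C\lambda+C$ almost everywhere, so it is bounded. This proves the two-sided bound and global existence.

Since $\dot P=AP+PA^\top+I-PQP$, a solution of $\dot y=-N^\top y$ satisfies
\[
  \frac d{dt}(y\cdot Py)=-|y|^2-Py\cdot QPy\leq-c\,y\cdot Py .
\]
Therefore $\|\Psi(t,s)\|\leq Ce^{-c(t-s)}$.

Now conjugate \eqref{eq:riccati}. By \eqref{eq:schur}, the difference $\tilde\Lambda=\Lambda^\theta-\Lambda$ solves
\[
  \frac d{dt}\tilde\Lambda=-N^\top\tilde\Lambda-\tilde\Lambda N+E,\qquad\tilde\Lambda_0=0,\qquad
  \|E\|\leq\|\tilde\Lambda\|^2+C\theta(1+\|\tilde\Lambda\|).
\]
Thus $\tilde\Lambda_t=\int_0^t\Psi(t,s)E_s\Psi(t,s)^\top ds$, and $u_t=\sup_{s\leq t}\|\tilde\Lambda_s\|$ satisfies $u_t\leq C(u_t^2+\theta)$. The function $u$ is continuous and $u_0=0$. Hence $u_t\leq2C\theta$ for all $t$ whenever $4C^2\theta<1$. For a small structural $\theta$, both $\Lambda^\theta$ and $P^\theta=(\Lambda+\tilde\Lambda)^{-1}$ are therefore bounded, which gives the decay of the entries. We also obtain $\|(N^\top)^\theta-N^\top\|\leq C\theta$, so Lemma~\ref{lem:ct} applies.
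\end{proof}

In particular, $\Lambda$, $P$, $K$ and $N$ are local.

\subsection{The higher layers}
\begin{lemma}\label{lem:linear}
Let $J$ be a local matrix whose propagator is a decaying kernel. Suppose that an array $M$ of rank $r$ solves
\[
  dM_I=\bigl\{(J^{(r)}M)_I+\varphi_I\bigr\}dt+\sum_l\psi_{I,l}\,dV_l+\sum_l\psi'_{I,l}\,dW_l,
\]
where $M_0$ is local and $\varphi,\psi,\psi'$ are local and progressively measurable. Then $M$ is local.
\end{lemma}
\begin{proof}
Put $\Theta_t=\int_0^te^{-(t-s)}(\psi\,dV+\psi'\,dW)$. The Burkholder--Davis--Gundy and Minkowski inequalities give, for $p\geq2$,
\[
  \|\Theta_{t,I}\|_p\leq C\sum_l\sup_s\bigl(\|\psi_{s,I,l}\|_p+\|\psi'_{s,I,l}\|_p\bigr),
\]
so $\Theta$ is local. The difference solves the ordinary differential equation
\[
  \frac d{dt}(M-\Theta)=J^{(r)}(M-\Theta)+\varphi+J^{(r)}\Theta+\Theta .
\]
Variation of constants and Lemma~\ref{lem:rules} complete the proof.
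\end{proof}

Define the nonlinear remainders and their polynomial approximations by
\begin{align*}
  f&=\e^{-1}\{a_B(X)-a_B(m)\}-Aw_B,&\hat f&=\sum_{j=1}^n\e^j\sa^{[j]},\\
  g&=\e^{-1}\{h_B(X)-h_B(m)\}-Hw_B,&\hat g&=\sum_{j=1}^n\e^j\sh^{[j]}.
\end{align*}
The vectors $f$ and $g$ are local by [A1]--[A3]. From \eqref{eq:X}, \eqref{eq:Y} and \eqref{eq:mean},
\begin{align}
  d\nu=(HZ+g)dt+dW_B,\qquad dZ=(AZ+f+P\Pi\xi)dt+dV_B-K\,d\nu.\label{eq:Z}
\end{align}
Together with \eqref{eq:riccati}, this yields
\begin{align}
  d(\Lambda Z)=\bigl\{-N^\top\Lambda Z+\Lambda f-H^\top g+\Pi w_B\bigr\}dt+\Lambda\,dV_B-H^\top dW_B.\label{eq:LZ}
\end{align}

\begin{proposition}\label{prop:stable}
The vectors $Z$ and $\xi$ and the polynomials $\sa^{[j]},\sh^{[j]},U^{[j]}$, $j\geq1$, are local.
\end{proposition}
\begin{proof}
By \eqref{eq:LZ} and Lemmas~\ref{lem:riccati} and~\ref{lem:linear}, $\Lambda Z$ is local. Hence so are $Z=P\Lambda Z$ and $\xi=w_B-Z$. By [A1] and [A2], $\sa^{[j]}$ and $\sh^{[j]}$ are then local.

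For $U_r^{[j]}$, use induction on $j$ and, for fixed $j$, downward induction on $r$. The polynomial $F^{[j]}$ is a sum of divergences and inner products of local polynomials, so it is local. After substituting \eqref{eq:Z} for $d\nu$, equation \eqref{eq:rank} has the form in Lemma~\ref{lem:linear} with $J=-N^\top$.
\end{proof}

\section{Integration by parts and time reversal}\label{sec:ibp}

This section concerns only the exact filter. Call a deterministic, continuous, piecewise linear path $k:[0,t]\to\R^\I$ \emph{admissible} if $k_0=0$ or $\tau=0$. For such a path, put
\[
  \Xi_t(k)=k_0\cdot w_0+\int_0^t\{\dot k_s-\partial a(X_s)k_s\}\cdot dV_s-\int_0^t\partial h(X_s)k_s\cdot dW_s .
\]
This variable has moments of all orders by [A2] and [A3].

\begin{lemma}\label{lem:ibp}
Let $k$ be admissible and $r\leq t$. Let $\varphi(x,x')$ be a $\Y_t$-measurable random $C^1$ function, and write $\partial_k\varphi=k_r\cdot\nabla_x\varphi+k_t\cdot\nabla_{x'}\varphi$. If $\varphi(X_r,X_t)\in L^2$ and $\partial_k\varphi(X_r,X_t)\in L^1$, then
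\begin{align}
  \e\,\E[\partial_k\varphi(X_r,X_t)]=\E[\varphi(X_r,X_t)\Xi_t(k)].\label{eq:ibp}
\end{align}
\end{lemma}
\begin{proof}
Suppose first that $\varphi$ and its gradient are bounded and that $a,h$ have compact support. Put $X^\theta=X+\e\theta k$. The pair $(X^\theta,Y)$ solves \eqref{eq:X}--\eqref{eq:Y} with $dV$ and $dW$ replaced by $dV+u^\theta ds$ and $dW+v^\theta ds$, where
\[
  u^\theta=\theta\dot k-\e^{-1}\{a(X^\theta)-a(X)\},\qquad v^\theta=-\e^{-1}\{h(X^\theta)-h(X)\}
\]
are bounded by a multiple of $|\theta|$. Let
\[
  L^\theta=\exp\Bigl(-\theta k_0\cdot w_0-\frac{\theta^2|k_0|^2}2-\int_0^t(u^\theta\cdot dV+v^\theta\cdot dW)-\frac12\int_0^t(|u^\theta|^2+|v^\theta|^2)ds\Bigr).
\]
By Girsanov's theorem, the Gaussian shift formula and uniqueness in law, the joint law of $(X^\theta,Y)$ and the events of $\Y_0$ under $L^\theta\mathbb P$ does not depend on $\theta$. Also, $(L^\theta-1)/\theta\to-\Xi_t(k)$ in $L^2$. Differentiating $\E[\varphi(X_r^\theta,X_t^\theta)L^\theta]$ at $\theta=0$ gives \eqref{eq:ibp}.

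For general $a,h$, cut them off outside the ball of radius $R+2$. Apply the same argument to $\varphi$ multiplied by the path functional $\chi_R(x)=1\wedge(R+1-\sup_{s\leq t}|x_s|)^+$. For small $\theta$, only paths that remain inside the ball contribute, and on these the two models agree. The difference quotients of $\chi_R$ are bounded by $\sup|k|$ and vanish unless $\sup_{s\leq t}|X_s|\geq R-1$. Hence
\[
  \bigl|\E[\chi_R(X)\{\e\partial_k\varphi-\varphi\,\Xi_t(k)\}]\bigr|\leq\sup|k|\,\sup|\varphi|\;\mathbb P\Bigl(\sup_{s\leq t}|X_s|\geq R-1\Bigr),
\]
and we let $R\to\infty$.

For general $\varphi$, multiply it by a smooth cutoff $\chi(x/R,x'/R)$ and by the indicator of the $\Y_t$-event that the product has $C^1$ norm at most $M$. Let $M\to\infty$ and then $R\to\infty$. The term containing the derivative of the cutoff is $O(1/R)$, and dominated convergence applies to the others.
\end{proof}

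Let $(e_i)$ be the standard basis. Put $k_s^i=e_i$ if $\tau=0$, and $k_s^i=(s\wedge1)e_i$ if $\tau=1$. For $t\geq\tau$, define $\Xi_{t,i}=\Xi_t(k^i)$ and the \emph{score}
\[
  G_t=\E[\Xi_t\mid\G_t].
\]
On $[\tau,T)$ we have
\begin{align}
  d\Xi=-\partial a(X)^\top dV-\partial h(X)^\top dW.\label{eq:Xi}
\end{align}

\begin{lemma}\label{lem:apriori}
For $t\geq\tau$ and $\varphi\in C_b^1(\R^\I)$,
\begin{align}
  \E[\e\partial_i\varphi(X_t)\mid\Y_t]=\E[\varphi(X_t)G_{t,i}\mid\Y_t].\label{eq:stein}
\end{align}
Moreover, $\|G_{t,i}\|_p\leq C$ for every $p\geq1$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:ibp} to $\eta\varphi(x')$, with $\eta$ bounded and $\Y_t$-measurable. This gives \eqref{eq:stein}. It also shows that $G_{t,i}=\E[\Xi_t(k)\mid\G_t]$ for every admissible $k$ with $k_t=e_i$, because the variables $\eta\varphi(X_t)$ form a multiplicative class generating $\G_t$. Take $k_s=(s-t+1)^+e_i$, which is admissible since $t\geq\tau$. The integrands in $\Xi_t(k)$ then vanish outside a time interval of length one. They have boundedly many nonzero components, each with bounded moments. Hence $\|\Xi_t(k)\|_p\leq C$.
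\end{proof}

Fix $t\geq\tau$ and write $\sP=\E[\,\cdot\mid\G_t]$. For $s\leq t$, the field $\G_t$ is contained in the field generated by $\G_s$ and the increments of $(V,W)$ after $s$. These increments are independent of $\mathcal F_s$. Hence $\sP\zeta=\sP\,\E[\zeta\mid\G_s]$ for every integrable $\mathcal F_s$-measurable $\zeta$. In particular,
\begin{align}
  \sP[\zeta\,\Xi_s]=\sP[\zeta\,G_s],\qquad\zeta\in L^2(\G_s),\quad\tau\leq s\leq t.\label{eq:markov}
\end{align}
By this identity, the integrands of the form $\sP[\cdots]$ below are $L^1$-continuous in time, so their integrals are well defined.

\begin{lemma}[Time reversal]\label{lem:reverse}
For each $u\leq t$, let $\varphi_u$ be a $\Y_u$-measurable random $C^1$ function on $\R^\I$. Suppose that the processes $\varphi_u(X_u)$ and $\partial_j\varphi_u(X_u)$ are continuous and bounded in $L^4$. Then, for $\tau\leq s\leq t$,
\[
  \sP\int_\tau^s\varphi_u(X_u)\,dV_{u,j}=\int_\tau^s\sP\bigl[\varphi_u(X_u)G_{u,j}-\e\partial_j\varphi_u(X_u)\bigr]du .
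\]
\end{lemma}
\begin{proof}
Let $\zeta=\eta\psi(X_t)$, where $\eta$ is bounded and $\Y_t$-measurable and $\psi\in C_b^1$. Let $\tau\leq r<r+\ell\leq s$. Take $k$ equal to $k^j$ on $[0,r]$, linear on $[r,r+\ell]$, and zero on $[r+\ell,t]$. Then
\[
  \Xi_t(k)=\Xi_{r,j}-\ell^{-1}(V_{r+\ell,j}-V_{r,j})+O_{L^2}(\ell^{1/2}).
\]
Since $k_r=e_j$ and $k_t=0$, Lemma~\ref{lem:ibp} for $\eta\varphi_r(x)\psi(x')$ gives, uniformly in $r$,
\[
  \E[\zeta\varphi_r(X_r)(V_{r+\ell,j}-V_{r,j})]=\ell\,\E\bigl[\zeta\{\varphi_r(X_r)\Xi_{r,j}-\e\partial_j\varphi_r(X_r)\}\bigr]+O(\ell^{3/2}).
\]
Sum over a uniform partition of $[\tau,s]$ and let its mesh $\ell$ tend to zero. The processes $\varphi_u(X_u)$, $\partial_j\varphi_u(X_u)$ and $\Xi_u$ are $L^2$-continuous, so the sums converge to the corresponding integrals. Since $\zeta$ is arbitrary, the claim follows with $\Xi$ in place of $G$. Now use \eqref{eq:markov}.
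\end{proof}

\section{Expansion of the score}\label{sec:score}

We compare $G_{t,B}$ with
\[
  \Gamma_t=\nabla U_t(Z_t)=\Lambda_tZ_t+\nabla\Phi_t(Z_t).
\]
In this section, polynomials are differentiated in $z$ and then evaluated at $Z_t$, unless the argument $z$ is displayed. Put
\[
  \hat A=A+\partial\hat f,\qquad\hat H=H+\partial\hat g,\qquad
  \mathcal R=\sum_{\substack{1\leq k,l\leq n\\k+l>n}}\e^{k+l-n-1}Q^{[k,l]}.
\]

\begin{proposition}\label{prop:Gamma}
We have
\begin{align}
  d\Gamma=\bigl\{\nabla\Delta\Phi+\nabla\dv\hat f-(\hat A^\top+\nabla^2U)\Gamma+\rho\bigr\}dt+\nabla^2U\,dV_B-\hat H^\top dW_B,\label{eq:Gamma}
\end{align}
where
\[
  \rho=\nabla^2U(f-\hat f)-\hat H^\top(g-\hat g)+\Pi w_B+\nabla^2\Phi\,P\Pi\xi-\e^{n+1}\nabla\mathcal R=O(\delta_{n+1}).
\]
\end{proposition}
\begin{proof}
Multiply \eqref{eq:tower} by $\e^j$ and sum over $j\leq n$. Since $\Lambda K=H^\top$, we obtain the polynomial identity $d\Phi\equiv\beta\,dt+(K^\top\nabla\Phi-\hat g)\cdot d\nu$, where
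\[
  \beta(z)=\mathcal L\Phi-\tfrac12|\nabla\Phi|^2+\dv(\hat f-K\hat g)-\hat f\cdot\nabla U+\hat g\cdot Hz+\tfrac12|\hat g|^2-\e^{n+1}\mathcal R .
\]
Its gradient at $Z$ is
\begin{align*}
  \nabla\beta={}&\tfrac12\nabla^3\Phi[I+KK^\top]-N^\top\nabla\Phi-\nabla^2\Phi(NZ+\nabla\Phi)+\nabla\dv(\hat f-K\hat g)\\
  &-(\partial\hat f)^\top\Gamma-\nabla^2U\hat f+(\partial\hat g)^\top(HZ+\hat g)+H^\top\hat g-\e^{n+1}\nabla\mathcal R .
\end{align*}
The vector $\nabla\Phi_t(Z_t)$ is a polynomial in finitely many semimartingales. It\^o's formula and \eqref{eq:Z} give
\begin{align*}
  d\{\nabla\Phi(Z)\}={}&\nabla\beta\,dt+\{\nabla^2\Phi K-(\partial\hat g)^\top\}d\nu+\nabla^2\Phi\,dZ+\tfrac12\nabla^3\Phi[I+KK^\top]dt\\
  &+\{\nabla\dv(K\hat g)-\nabla^3\Phi[KK^\top]\}dt .
\end{align*}
The last line is the covariation of the coefficients of $\nabla\Phi$ with the term $-K\,d\nu$ in $dZ$. The third derivatives of $\Phi$ add up to $\nabla\Delta\Phi$. The terms $\nabla\dv(K\hat g)$ cancel, and so do the terms $\nabla^2\Phi K\,d\nu$. Using $NZ+\nabla\Phi-AZ=\Gamma$ and $d\nu=(HZ+g)dt+dW_B$, we find
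\begin{align*}
  d\{\nabla\Phi(Z)\}={}&\bigl\{\nabla\Delta\Phi+\nabla\dv\hat f-N^\top\nabla\Phi-(\nabla^2\Phi+(\partial\hat f)^\top)\Gamma-\Lambda\hat f+H^\top\hat g\\
  &\ +\nabla^2\Phi(f-\hat f+P\Pi\xi)-(\partial\hat g)^\top(g-\hat g)-\e^{n+1}\nabla\mathcal R\bigr\}dt\\
  &+\nabla^2\Phi\,dV_B-(\partial\hat g)^\top dW_B .
\end{align*}
Adding \eqref{eq:LZ} proves \eqref{eq:Gamma}.

By Proposition~\ref{prop:stable}, every factor in $\rho$ is local. If $i\in B\setminus\partial B$, then $a_i$ and $h_i$ depend only on coordinates in $B$. Since $\xi+Z=w_B$, Taylor's formula with [A2] and [A3] gives
\[
  \|f_i-\hat f_i\|_p+\|g_i-\hat g_i\|_p\leq C\e^{n+1}.
\]
By Lemma~\ref{lem:rules}(2), the vectors $f-\hat f$, $g-\hat g$, $\Pi w_B$, $\Pi\xi$ and $\e^{n+1}\nabla\mathcal R$ are all $O(\delta_{n+1})$, and hence so is $\rho$.
\end{proof}

\begin{theorem}\label{thm:score}
Assume {\rm[A1]--[A4]}. For every $n\geq0$ and $p\geq1$ there are structural constants $C,c$ such that, for all $B\subset\I$, $i\in B$ and $t\geq\tau$,
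\[
  \bigl\|G_{t,i}-\partial_iU_t(Z_t)\bigr\|_p\leq C\bigl(\e^{n+1}+e^{-c\dist(i,B^c)}+\tau e^{-ct}\bigr).
\]
\end{theorem}
\begin{proof}
Put $\mathcal E=G_B-\Gamma$. Fix $t$, and let $\tau\leq s\leq t$. Apply Lemma~\ref{lem:reverse} to the $dV$ integral in \eqref{eq:Gamma}, with $\varphi_u(x)=\partial_i\partial_jU_u((x_B-\bar x_u)/\e)$. Its hypotheses hold by Proposition~\ref{prop:stable}. Under $\sP$, the term $\nabla^2U\,dV_B$ becomes $(\nabla^2U\,G_B-\nabla\Delta\Phi)du$. Therefore
\[
  \sP\Gamma_s=\sP\Gamma_\tau+\int_\tau^s\sP\bigl[\nabla\dv\hat f-\hat A^\top\Gamma+\nabla^2U\,\mathcal E+\rho\bigr]du-\sP\int_\tau^s\hat H^\top dW_B .
\]
In the same way, \eqref{eq:Xi}, \eqref{eq:markov} and Lemma~\ref{lem:reverse} with $\varphi=\partial_ia_j$ give
\[
  \sP G_s=\sP G_\tau+\int_\tau^s\sP\bigl[\e(\nabla\dv a)(X)-\partial a(X)^\top G\bigr]du-\sP\int_\tau^s\partial h(X)^\top dW .
\]
Write $\hat A^\top+\nabla^2U=N^\top+\e M$. The matrix $M$ is local by Proposition~\ref{prop:stable}. Subtracting the two equations on $B$, we get
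\begin{align}
  \sP\mathcal E_s=\sP\mathcal E_\tau+\int_\tau^s\sP\bigl[-N^\top\mathcal E-\e M\mathcal E+\rho'-\rho\bigr]du-\sP\int_\tau^s\sigma\,dW,\label{eq:error}
\end{align}
where, for $i\in B$ and $l\in\I$,
\[
  \rho'_i=\sum_{j\in\I}\bigl\{\e\partial_i\partial_ja_j(X)-\partial_i\partial_j\hat f_j-(\partial_ia_j(X)-\hat A_{ji})G_j\bigr\},\qquad
  \sigma_{il}=\partial_ih_l(X)-\hat H_{li}.
\]
Only indices $j,l$ within distance one of $i$ contribute. By Lemma~\ref{lem:apriori}, $\rho'$ and $\sigma$ have bounded moments. If $\dist(i,B^c)>2$, the contributing indices lie in $B\setminus\partial B$. Each difference above is then a Taylor remainder of order $\e^{n+1}$. Consequently $\rho'=O(\delta_{n+1})$, and the Burkholder--Davis--Gundy inequality gives
\[
  \Theta_s:=\int_\tau^se^{-(s-u)}\sigma_u\,dW_u=O(\delta_{n+1}).
\]

We have $\int_\tau^s\sigma\,dW=\Theta_s+\int_\tau^s\Theta_u\,du$. For $u\leq t$, the matrix $N_u$ is bounded and $\Y_t$-measurable, so it commutes with $\sP$. By \eqref{eq:error}, $y_s=\sP[\mathcal E_s+\Theta_s]$ has an absolutely continuous version solving
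\[
  \dot y=-N^\top y+\sP\bigl[\rho'-\rho+(N^\top-I)\Theta-\e M\mathcal E\bigr].
\]
Since $\sP\mathcal E_t=\mathcal E_t$, variation of constants gives
\begin{align}
  \mathcal E_t=\Psi(t,\tau)\sP\mathcal E_\tau-\sP\Theta_t+\int_\tau^t\Psi(t,u)\,\sP\bigl[\rho'_u-\rho_u+(N_u^\top-I)\Theta_u-\e M_u\mathcal E_u\bigr]du,\label{eq:duhamel}
\end{align}
where $\Psi$ is the decaying kernel of Lemma~\ref{lem:riccati}. This holds for every $t\geq\tau$.

By Lemma~\ref{lem:apriori} and Proposition~\ref{prop:stable}, $\mathcal E$ has bounded moments, so $\mathcal E=O(\delta_0)$. If $\tau=0$, then $G_0=w_0$ and $\Gamma_0=w_{0,B}$, so the first term of \eqref{eq:duhamel} vanishes. If $\tau=1$, its coordinates are at most $Ce^{-ct}$ in $L^p$. Now suppose that $\mathcal E=O(\delta_k)$ with $k\leq n$. This is a statement about all $L^p$ norms, so Lemma~\ref{lem:rules}(2) gives $\e M\mathcal E=O(\delta_{k+1})$. Then \eqref{eq:duhamel} and Lemma~\ref{lem:rules}(3) give $\mathcal E=O(\delta_{k+1})$. After $n+1$ steps we reach $\mathcal E=O(\delta_{n+1})$.
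\end{proof}

\section{Expansion of the conditional distribution}\label{sec:law}

Let $\pi_t$ be the conditional law of $Z_t$ given $\Y_t$. Writing $G_t$ as a $\Y_t$-measurable random function of $X_t$ and using a countable dense set of test functions, we may assume that \eqref{eq:stein} holds almost surely for all $\varphi\in C_c^1$ at once. By a cutoff, it then holds for all $\varphi\in C_b^1$ at once.

\subsection{Marginal densities}
Let $\gamma_t=N(0,P_t)$. Define polynomials $E_t^{[j]}$ on $\R^B$ by the identity of formal power series
\begin{align}
  \sum_{j\geq0}\theta^jE_t^{[j]}=\frac{\exp\bigl(-\sum_{j\geq1}\theta^jU_t^{[j]}\bigr)}{\int\exp\bigl(-\sum_{j\geq1}\theta^jU_t^{[j]}\bigr)d\gamma_t},\label{eq:edgeworth}
\end{align}
and define the signed measure
\[
  \mu_t^{(n)}=\Bigl(\sum_{j=0}^n\e^jE_t^{[j]}\Bigr)\gamma_t .
\]
It has total mass one and depends only on layers $0,\ldots,n$. Each of its marginals is a Gaussian density times a polynomial, which is computed by Wick's formula. For $S\subset B$ and $q\geq0$, consider the weighted total variation distance between the marginals on $S$:
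\[
  \mathfrak D_t^{(n)}(S,q)=\sup\bigl\{|(\pi_t-\mu_t^{(n)})(\varphi)|:\ \varphi=\varphi(z_S)\text{ measurable},\ |\varphi|\leq(1+|z_S|)^q\bigr\}.
\]

\begin{theorem}\label{thm:marginal}
Assume {\rm[A1]--[A4]}. For all $n\geq0$, $p\geq1$, $q\geq0$ and $s_0\geq1$, there are structural constants $C,c$, depending also on $s_0$, such that
\[
  \bigl\|\mathfrak D_t^{(n)}(S,q)\bigr\|_p\leq C\bigl(\e^{n+1}+e^{-c\dist(S,B^c)}+\tau e^{-ct}\bigr)
\]
for all $t\geq\tau$ and all $S\subset B\subset\I$ with $|S|\leq s_0$.
\end{theorem}
\begin{proof}
We use induction on $n$, for all $p,q,s_0$ simultaneously. Fix $t$ and omit it. The supremum defining $\mathfrak D^{(n)}$ may be restricted to a countable family of functions $\varphi\in C_c^\infty(\R^S)$. For such a function, solve the Gaussian Stein equation by
\[
  u=\int_0^\infty\{T_s\varphi-\gamma(\varphi)\}ds,\qquad
  T_s\varphi(z_S)=\int\varphi\bigl(e^{-s}z_S+\sqrt{1-e^{-2s}}\,\zeta_S\bigr)\gamma(d\zeta).
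\]
The function $u$ depends only on $z_S$, has bounded first and second derivatives, and satisfies $z\cdot\nabla u-\tr(P\nabla^2u)=\varphi-\gamma(\varphi)$. Let $P_S$ be the $S\times S$ block of $P$. Gaussian integration by parts gives
\[
  \nabla T_s\varphi(z_S)=\frac{e^{-s}}{\sqrt{1-e^{-2s}}}\int\varphi\bigl(e^{-s}z_S+\sqrt{1-e^{-2s}}\,\zeta_S\bigr)P_S^{-1}\zeta_S\,\gamma(d\zeta).
\]
Since $cI\leq P_S\leq CI$, it follows that
\begin{align}
  |\nabla u|\leq C(1+|z_S|)^q.\label{eq:steinbound}
\end{align}

The vector field $v=P\nabla u$ on $\R^B$ satisfies $\Lambda z\cdot v-\dv v=\varphi-\gamma(\varphi)$. By \eqref{eq:stein}, $\pi(\dv v)=\E[v(Z)\cdot G_B\mid\Y_t]$. With $\mathcal E=G_B-\nabla U(Z)$, this gives
\[
  \pi(\varphi)-\gamma(\varphi)=-\sum_{j=1}^n\e^j\pi(v\cdot\nabla U^{[j]})-\E[v(Z)\cdot\mathcal E\mid\Y_t].
\]
On the other hand, \eqref{eq:edgeworth} implies $\nabla E^{[l]}=-\sum_{j=1}^lE^{[l-j]}\nabla U^{[j]}$, and Gaussian integration by parts gives $\gamma(E^{[l]}(\Lambda z\cdot v-\dv v))=\gamma(v\cdot\nabla E^{[l]})$. Multiplying by $\e^l$ and summing over $l\leq n$, we obtain
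\[
  \mu^{(n)}(\varphi)-\gamma(\varphi)=-\sum_{j=1}^n\e^j\mu^{(n-j)}(v\cdot\nabla U^{[j]}).
\]
Hence
\begin{align}
  (\pi-\mu^{(n)})(\varphi)=-\sum_{j=1}^n\e^j(\pi-\mu^{(n-j)})(\nabla u\cdot P\nabla U^{[j]})-\E[\nabla u(Z)\cdot P\mathcal E\mid\Y_t].\label{eq:recursion}
\end{align}

Expand $(P\nabla U^{[j]})_i=\sum_JM^{[j]}_{i,J}z^J$, where $J$ runs over tuples in $B$ of length $0,\ldots,j+1$ and $z^J$ is the corresponding monomial. By Proposition~\ref{prop:stable}, the coefficients, taken symmetric in $J$, are local. For $i\in S$, the function $\partial_iu\,z^J$ depends only on $z_{S\cup J}$. By \eqref{eq:steinbound} and \eqref{eq:recursion},
\begin{align*}
  \mathfrak D^{(n)}(S,q)\leq{}&C\sum_{j=1}^n\e^j\sum_{i\in S}\sum_J|M^{[j]}_{i,J}|\,\mathfrak D^{(n-j)}(S\cup J,q+j+1)\\
  &+C\sum_{i\in S}\E\bigl[(1+|Z_S|)^q|(P\mathcal E)_i|\bigm|\Y_t\bigr].
\end{align*}
The last term has the required bound by H\"older's inequality, because $P\mathcal E=O(\delta_{n+1})$ by Theorem~\ref{thm:score}. This settles the case $n=0$.

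For the other terms, note that $|S\cup J|\leq s_0+n+1$ and $\dist(S\cup J,B^c)\geq\dist(S,B^c)-\diam(i,J)$. By the induction hypothesis in $L^{2p}$, the term indexed by $(j,i,J)$ has $L^p$ norm at most
\[
  Ce^{-c\diam(i,J)}\bigl(\e^{n+1}+e^{c'\diam(i,J)}e^{-c'\dist(S,B^c)}+\tau e^{-c't}\bigr),
\]
where we may take $c'\leq c/2$. The sum over $J$ is bounded by [A1], and the induction is complete.
\end{proof}

Taking $q=r$ gives the expansion of all conditional moments of order at most $r$. Cumulants are polynomials in these moments, which are bounded in every $L^p$. Thus the cumulants of $\pi_t$ and $\mu_t^{(n)}$ also agree up to the error in Theorem~\ref{thm:marginal}.

\begin{remark}
The coefficients $a,h$ may depend on $\e$, provided that the constants in [A1]--[A4] do not. Consider an observation $dY=h_0(X)dt+\sigma\,dW$ with fixed $\sigma>0$, which is the regime of \citet{kurisaki-tower}. Multiplying it by $\e/\sigma$ gives \eqref{eq:Y} with $h=\e h_0/\sigma$. Fix $d$ and $T<\infty$, and suppose that the derivatives of $a$ are bounded, that those of $h_0$ grow polynomially, and that $X_0\sim N(x_0,\e^2I)$. If $m$ is the noiseless trajectory from $x_0$, then [A1] and [A2] are immediate, and [A3] and [A4] follow from Gronwall's inequality. Theorem~\ref{thm:marginal} with $S=B=\I$ therefore gives the density expansion left open in that paper, in the case of additive noise and a Gaussian initial state.
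\end{remark}

\subsection{Localization and the number of variables}
\begin{corollary}\label{cor:local}
Assume {\rm[A1]--[A4]}, and fix $n\geq0$, $p\geq1$ and $\ell\geq0$. There are structural constants $C_1,C$, depending also on $\ell$, with the following property. For each $i\in\I$, run layers $0,\ldots,n$ on the ball $B_i$ with center $i$ and radius $\ell+C_1\log(1/\e)$. Let $S_i$ be the concentric ball of radius $\ell$. Let $\hat\pi_{t,i}$ be the image of the resulting measure $\mu_t^{(n)}$ under $z\mapsto(\bar x_t+\e z)_{S_i}$, and put $\hat X_{t,i}=\int x_i\,\hat\pi_{t,i}(dx)$. Then, for all $i$ and all $t\geq\tau(1+C_1\log(1/\e))$,
\[
  \bigl\|\,\|\operatorname{Law}(X_{t,S_i}\mid\Y_t)-\hat\pi_{t,i}\|_{\rm TV}\bigr\|_p\leq C\e^{n+1},\qquad
  \bigl\|\E[X_{t,i}\mid\Y_t]-\hat X_{t,i}\bigr\|_p\leq C\e^{n+2}.
\]
The $d$ towers together have at most $Cd(1+\log(1/\e))^{D(n+2)}$ scalar variables.
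\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:marginal} with $S=S_i$, $B=B_i$ and $q=1$, and take $C_1=(n+1)/c$. For the mean, use the test function $z_i$ and multiply by $\e$. The count follows from \eqref{eq:count} and [A1].
\end{proof}

This proves Theorem~\ref{thm:overview}. Evaluating the equations of one tower, or its output, takes a number of operations polynomial in $|B_i|$.

\subsection{The joint distribution}
Now let $B=\I$. The function $e^{-U_t}$ need not be integrable, so we truncate it. The truncation affects only the output and leaves the equations unchanged. Write
\[
  U_t^{[j]}(z)=\sum_{r=1}^{j+2}\sum_{I\in\I^r}u^{[j]}_{t,I}z^I
\]
with symmetric coefficients. Fix once and for all $\chi_0\in C_c^\infty(\R)$ with $\chi_0(s)=s$ on $[-1,1]$. Put
\[
  b=\e^{-1/4},\qquad\chi(z)_i=b\chi_0(z_i/b),\qquad\omega(I)=(1+\diam I)^{-D(n+1)-2},
\]
and define
\[
  \tilde\Phi_t(z)=\sum_{j=1}^n\e^j\sum_Iu^{[j]}_{t,I}\,\mathbf 1\{|u^{[j]}_{t,I}|\leq b\,\omega(I)\}\,\chi(z)^I .
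\]
Let $\tilde\mu_t$ be the probability measure proportional to $e^{-\tilde\Phi_t}\gamma_t$.

\begin{theorem}\label{thm:entropy}
Assume {\rm[A1]--[A4]}. For every $n\geq0$ there are structural constants $\e_0,C,c$ such that, for $\e\leq\e_0$ and $t\geq\tau$, the measure $\tilde\mu_t$ is strongly log-concave and
\[
  \E\bigl[{\rm KL}(\pi_t\,\|\,\tilde\mu_t)\bigr]\leq Cd\,\bigl(\e^{2n+2}+\tau e^{-ct}\bigr).
\]
\end{theorem}
\begin{proof}
By [A1], $\sum_{I\ni i}\omega(I)\leq C$, where the sum is over tuples of length at most $n+2$. The second derivatives of $\chi(z)^I$ are at most $Cb^{r-2}$ for $I\in\I^r$. Hence
\[
  \max_i\sum_l|\partial_i\partial_l\tilde\Phi|\leq C\sum_{j=1}^n\e^jb^{j+1}\leq C\e^{1/2}.
\]
By Schur's test and Lemma~\ref{lem:riccati}, $\Lambda+\nabla^2\tilde\Phi\geq cI$ everywhere if $\e\leq\e_0$.

By \eqref{eq:stein}, the distributional gradient of $\pi_t$ is $-G_t\pi_t$, and $G_t\in L^2(\pi_t)$ almost surely. Thus $\pi_t$ has a density with finite Fisher information and logarithmic gradient $-G_t$. The Bakry--\'Emery inequality \citep[Corollary~5.7.2]{bgl2014} states that if a probability measure $\mu$ has a potential with Hessian at least $cI$, then ${\rm KL}(\pi\|\mu)\leq(2c)^{-1}\int|\nabla\log(d\pi/d\mu)|^2d\pi$. Therefore
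\[
  \E\bigl[{\rm KL}(\pi_t\|\tilde\mu_t)\bigr]\leq C\sum_{i\in\I}\Bigl(\|G_{t,i}-\partial_iU_t(Z_t)\|_2^2+\|\partial_i(\Phi_t-\tilde\Phi_t)(Z_t)\|_2^2\Bigr).
\]
Theorem~\ref{thm:score} bounds the first term.

In the second term, the contribution of $(j,I)$ vanishes unless $i\in I$ and either $|u_I^{[j]}|>b\,\omega(I)$ or $\max_{l\in I}|Z_l|>b$. The variables $u_I^{[j]}/\omega(I)$ and $Z_l$ have bounded moments of all orders, so this event has probability at most $C\e^{4(n+1)}$. The contribution is always at most $C|u_I^{[j]}|(1+\max_{l\in I}|Z_l|)^{n+1}$, whose $L^4$ norm is at most $Ce^{-c\diam I}$. H\"older's inequality and summation over $I\ni i$ give $\|\partial_i(\Phi-\tilde\Phi)(Z)\|_2\leq C\e^{n+1}$.
\end{proof}

For $\tau=0$, Pinsker's inequality gives $\sup_t\E\|\pi_t-\tilde\mu_t\|_{\rm TV}\leq C\sqrt d\,\e^{n+1}$. Thus, if $\e\leq d^{-\eta}$ for some $\eta>0$, a system with polynomially many variables approximates the entire conditional distribution, for all time, to within any prescribed inverse power of $d$.

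\section{Special case: partially observed Lorenz systems}\label{sec:lorenz}

We first give a criterion that produces the reference path from $d$ further variables. Let $R\in(0,\infty]$, and let $\mathsf c$ be the coordinatewise projection onto the cube $[-R,R]^\I$. In this section, constants may also depend on $R$.

\begin{proposition}\label{prop:observer}
Assume {\rm[A1]} and the following conditions, for all $k\geq1$.
\begin{enumerate}[label={\rm(\roman*)},leftmargin=*]
\item $|\partial^ka_i(x)|+|\partial^kh_i(x)|$ is at most $\kappa_k(1+|x|)^{\kappa_k}$ if $R<\infty$, and at most $\kappa_k$ if $R=\infty$.
\item $\|(|X_{t,i}|-R)^+\|_k\leq\kappa_k\e$ for all $t,i$.
\item There are a diagonal matrix $\Sigma$ with $\kappa^{-1}I\leq\Sigma\leq\kappa I$ and a matrix $L$ with $|L_{ij}|\leq\kappa\mathbf 1\{\dist(i,j)\leq1\}$ such that $b=a-Lh$ satisfies
\[
  y\cdot\Sigma\,\partial b(x)y\leq-\kappa^{-1}|y|^2,\qquad x\in[-R,R]^\I\cap\R^\I,\quad y\in\R^\I .
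\]
\end{enumerate}
For a sufficiently large structural $\lambda$ and a $\Y_0$-measurable initial value $\tilde m_0$, define
\begin{align}
  d\tilde m=\tilde b(\tilde m)dt+L\,dY,\qquad\tilde b(x)=b(\mathsf c(x))-\lambda(x-\mathsf c(x)),\qquad m=\mathsf c(\tilde m).\label{eq:observer}
\end{align}
If $\|X_{0,i}-\tilde m_{0,i}\|_k\leq\kappa_k\e$ for all $i,k$, then {\rm[A2]--[A4]} hold with constants independent of $d$, $T$ and $\e$. If only $\|X_{0,i}-\tilde m_{0,i}\|_k\leq\kappa_k$, the same is true after moving the origin of time to $t_0=C\log(1/\e)$ and replacing $\Y_0$ by $\Y_{t_0}$.
\end{proposition}
\begin{proof}
The field $\tilde b$ is globally Lipschitz, so $m$ is well defined. It lies in the cube, so (i) and [A1] imply [A2].

By (iii), the propagator of $\partial b(m_s)$ has norm at most $Ce^{-c(t-s)}$. Every $C^1$ path satisfies
\[
  \dot y=\partial b(m)y+\{\dot y-\partial a(m)y\}+L\,\partial h(m)y .
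\]
Variation of constants and the Cauchy--Schwarz inequality give [A4].

For [A3], write $\mathsf c(X)-\mathsf c(\tilde m)=\Upsilon(X-\tilde m)$, where $\Upsilon$ is diagonal with entries in $[0,1]$. Let $\bar J$ be the average of $\partial b$ over the segment from $\mathsf c(\tilde m)$ to $\mathsf c(X)$, and put $J=\bar J\Upsilon-\lambda(I-\Upsilon)$. Then $\tilde w=(X-\tilde m)/\e$ solves
\[
  d\tilde w=\bigl\{J\tilde w+\e^{-1}(b-\tilde b)(X)\bigr\}dt+dV-L\,dW,
\]
and $\e^{-1}(b-\tilde b)(X)$ is local by (i) and (ii). For any $y$, with $y'=(I-\Upsilon)y$, we have
\[
  y\cdot\Sigma Jy\leq-\kappa^{-1}|y|^2+C|y||y'|-\lambda\kappa^{-1}|y'|^2\leq-(2\kappa)^{-1}|y|^2
\]
if $\lambda$ is large. By \eqref{eq:schur} and Lemma~\ref{lem:ct}, the propagator $\Psi_J$ of $J$ is a decaying kernel. By Lemma~\ref{lem:linear}, $\tilde w_t-\Psi_J(t,0)\tilde w_0$ is local. Under the first initial condition, $\Psi_J(t,0)\tilde w_0$ is local. Under the second, its coordinates are at most $C\e^{-1}e^{-ct}$ in $L^k$, with $c$ independent of $k$, so it is local for $t\geq t_0$. Finally,
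\[
  |X_i-m_i|\leq(|X_i|-R)^++\e|\tilde w_i|.\qedhere
\]
\end{proof}

With $R=\infty$, condition (ii) is empty, and the signal may be unstable. A finite $R$ allows polynomial drifts, to which we now turn.

Consider a finite graph whose balls of radius $r$ have at most $\kappa(1+r)^D$ vertices, for example a box in $\mathbb Z^D$. Place a state $X^v\in\R^3$ at each vertex. For fixed $\eta\geq0$, $\alpha>0$ and $o\in\{1,2\}$, let
\begin{align}
  dX^v=\Bigl\{\mathsf L(X^v)+\eta\sum_{v'\sim v}(X^{v'}-X^v)\Bigr\}dt+\e\,dV^v,\qquad
  dY^v=\alpha X_o^v\,dt+\e\,dW^v,\label{eq:lorenz}
\end{align}
where
\[
  \mathsf L(x)=\bigl(10(x_2-x_1),\ x_1(28-x_3)-x_2,\ x_1x_2-\tfrac83x_3\bigr).
\]
A graph with one vertex gives the Lorenz--63 system with a scalar observation. The drift is not cut off.

\begin{theorem}\label{thm:lorenz}
In \eqref{eq:lorenz}, let $X_0$ have any law with $\max_v|X_0^v|\leq R_1$ almost surely. There is an observer of the form \eqref{eq:observer}, with $\tilde m_0=0$, for which {\rm[A1]--[A4]} hold on $[t_0,\infty)$, where $t_0=C\log(1/\e)$. The observer and the constants depend only on $\kappa,D,\eta,\alpha,o$ and $R_1$. Consequently, Theorems~\ref{thm:score}, \ref{thm:marginal} and~\ref{thm:entropy} and Corollary~\ref{cor:local} hold for the towers started at $t_0$, on an infinite horizon and uniformly in the number of vertices.
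\end{theorem}
\begin{proof}
Let $\dist$ be the graph distance between the vertices that carry two coordinates. Then [A1] and condition (i) of Proposition~\ref{prop:observer} are clear.

For (ii), put $x_*=(0,0,38)$ and $R_0=R_1+40$. Then
\[
  (x-x_*)\cdot\mathsf L(x)=-10x_1^2-x_2^2-\tfrac83x_3(x_3-38)\leq R_0^2-|x-x_*|^2 .
\]
Let $s_v=(|X^v-x_*|-R_0)^+$, which vanishes at time zero. Where $s_v>0$, the component of the drift of $X^v$ in the direction of $X^v-x_*$ is at most $-s_v+\eta\sum_{v'\sim v}(s_{v'}-s_v)$. For $k\geq4$, convexity gives $ks_v^{k-1}(s_{v'}-s_v)\leq s_{v'}^k-s_v^k$. By It\^o's formula and Young's inequality, the drift of $s_v^k$ is therefore at most
\[
  -ks_v^k+\eta\sum_{v'\sim v}(s_{v'}^k-s_v^k)+C\e^2s_v^{k-2}\leq-s_v^k+\eta\sum_{v'\sim v}(s_{v'}^k-s_v^k)+C\e^k .
\]
The coupling terms cancel when we sum over $v$, which proves nonexplosion and the finiteness of all moments. We may thus take expectations. At a vertex that maximizes $\E s_v^k$, the expected coupling term is nonpositive. Hence $\max_v\E s_v^k\leq C\e^k$ for all time, and (ii) holds with $R=R_0+38$.

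For (iii), we use at every vertex the same weight $\Sigma_0$, so that the coupling contributes a nonpositive quadratic form. If $o=1$, take $\Sigma_0=I$. For $y_1=0$, the familiar cancellation used in synchronization \citep{pc1990,lss2014} gives
\[
  y\cdot\Sigma_0\partial\mathsf L(x)y=-y_2^2-\tfrac83y_3^2 .
\]
If $o=2$, take $\Sigma_0=\operatorname{diag}(1,1,R^{-2})$. For $y_2=0$ and $|x_2|\leq R$,
\[
  y\cdot\Sigma_0\partial\mathsf L(x)y=-10y_1^2+R^{-2}x_2y_1y_3-\tfrac83R^{-2}y_3^2\leq-9y_1^2-R^{-2}y_3^2 .
\]
In both cases, the remaining terms of the quadratic form are at most $C|y_o||y|$ on the cube. They are absorbed by taking $L$ to be a large multiple of the identity. Proposition~\ref{prop:observer} now applies.
\end{proof}

\end{document}
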